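\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Imag}{\operatorname{Im}}

\begin{document}

\title[The sharp order of bilinear Fourier multipliers]
{The sharp order of some bilinear Fourier multipliers with oscillating factors}
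\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n\ge2$, $1\le p,q,r\le\infty$, and $1/p+1/q=1/r$. We find exactly those $m$ for which $e^{i(|\xi|+|\eta|+|\xi+\eta|)}\sigma(\xi,\eta)$ is a bilinear Fourier multiplier for $L^p\times L^q\to L^r$ whenever $\sigma\in S^m_{1,0}(\R^{2n})$. In particular, the order $-(n+1)/2$ of Kato, Miyachi, Shida, and Tomita is sharp, and their theorem holds with $L^\infty$ and $L^1$ in place of $bmo$ and $h^1$. We also find the sharp order for the class of all homogeneous phases. For $n\ge3$ this improves a theorem of Rodr\'iguez-L\'opez, Rule, and Staubach.
\end{abstract}

\maketitle

\section{Introduction}

We work on $\R^n$ with $n\ge2$. General notation is collected in Notation \ref{notation}.

We begin with the linear theory. By a \emph{phase} we mean a real-valued smooth function on $\R^n\setminus\{0\}$ that is positively homogeneous of degree one. A smooth function $\sigma$ on $\R^N$ belongs to $S^m_{1,0}(\R^N)$ if $|\partial^\alpha\sigma(\zeta)|\le C_\alpha(1+|\zeta|)^{m-|\alpha|}$ for every $\alpha$.

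\begin{thmA}[Seeger--Sogge--Stein \cite{SSS}]
If $\phi$ is a phase, $1\le p\le\infty$, and $\sigma\in S^m_{1,0}(\R^n)$ with $m=-(n-1)|1/p-1/2|$, then $e^{i\phi(D)}\sigma(D)$ maps $h^p$ to $L^p$ (to $bmo$ if $p=\infty$).
\end{thmA}

For $\phi=|\cdot|$ this goes back to Miyachi \cite{M} and Peral \cite{P}, and the order is optimal.

In the bilinear setting, a function $\Theta$ on $\R^{2n}$ defines the operator
\[
T_\Theta(f,g)(x)=\frac1{(2\pi)^{2n}}\iint e^{ix\cdot(\xi+\eta)}\Theta(\xi,\eta)\widehat f(\xi)\widehat g(\eta)\,d\xi d\eta .
\]
We write $\Theta\in\calM(X\times Y\to Z)$ if $\|T_\Theta(f,g)\|_Z\le C\|f\|_X\|g\|_Y$ for all Schwartz functions $f\in X$ and $g\in Y$. Our subject is the multiplier
\begin{equation}\label{three}
e^{i(\phi_1(\xi)+\phi_2(\eta)+\phi_3(\xi+\eta))}\sigma(\xi,\eta),\qquad\sigma\in S^m_{1,0}(\R^{2n}),
\end{equation}
where $\phi_1,\phi_2,\phi_3$ are phases. We always assume $1\le p,q,r\le\infty$ and $1/p+1/q=1/r$, and we put
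\[
s=\max\{2,\ p',\ q',\ r\}.
\]

The case $\phi_3=0$ was studied by Grafakos--Peloso \cite{GP}, Rodr\'iguez-L\'opez--Rule--Staubach \cite{RRS1}, and Kato--Miyachi--Tomita \cite{KMT}. For three phases there are two earlier results. In terms of $s$, they read as follows.

\begin{thmB}[{Rodr\'iguez-L\'opez--Rule--Staubach \cite[Theorem 1.4]{RRS2}}]
If
\[
m=-\frac{n-1}2-2(n-1)\Big(\frac12-\frac1s\Big),
\]
then every multiplier \eqref{three} belongs to $\calM(h^p\times h^q\to L^r)$, with target $bmo$ if $r=\infty$.
\end{thmB}

\begin{thmC}[{Kato--Miyachi--Shida--Tomita \cite[Theorem 1.1]{KMST}}]
If $\phi_1=\phi_2=\phi_3=|\cdot|$ and $s=\infty$, then the conclusion of Theorem B holds with $m=-(n+1)/2$.
\end{thmC}

The condition $m\le-(n-1)/2$ is known to be necessary (see \cite{RRS2}, \cite{BRRS}, and \cite[Remark 1.2]{KMST}), so Theorem B is sharp when $s=2$. The authors of \cite{KMST} leave open whether Theorem C is sharp. They also ask for the sharp order for the other exponents, and for a version of Theorem C with general phases. The two theorems below answer these questions. Put
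\[
d=\min\{n,4\},\qquad
\gamma(s)=\max\Big\{\frac12-\frac1s,\ 1-\frac{d+2}{2s}\Big\}.
\]
The first entry is the larger one for $s<d$, and the second for $s>d$.

\begin{thm}\label{main}
The function $e^{i(|\xi|+|\eta|+|\xi+\eta|)}\sigma(\xi,\eta)$ belongs to $\calM(L^p\times L^q\to L^r)$ for every $\sigma\in S^m_{1,0}(\R^{2n})$ if and only if
\[
\begin{cases}
m<-\dfrac{n-1}2-\gamma(s)&\text{when $n\ge3$ and $s=d$},\\[2mm]
m\le-\dfrac{n-1}2-\gamma(s)&\text{in all other cases}.
\end{cases}
\]
For $s=\infty$ the condition is $m\le-(n+1)/2$. It remains necessary if the target $L^\infty$ is replaced by $BMO$, or the domain $L^1$ by $H^1$.
\end{thm}

Thus the order in Theorem C is sharp, while its spaces $bmo$ and $h^1$ can be improved to $L^\infty$ and $L^1$. Interpolation between Theorems B and C leads to the order $-(n+1)/2+2/s$. By Theorem \ref{main}, this is optimal for $n=2$, and it is not optimal for any $n\ge3$ and $2<s<\infty$.

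\begin{thm}\label{general}
The function \eqref{three} belongs to $\calM(h^p\times h^q\to L^r)$, with target $bmo$ if $r=\infty$, for all phases $\phi_1,\phi_2,\phi_3$ and all $\sigma\in S^m_{1,0}(\R^{2n})$ if and only if
\[
m\le-\frac{n-1}2-n\Big(\frac12-\frac1s\Big).
\]
\end{thm}

So the factor $2(n-1)$ in Theorem B can be replaced by $n$, and by nothing smaller. For $s=\infty$ the order is $-n+1/2$. Hence Theorem C does not extend to general phases when $n\ge3$.

\begin{rem}
(1) We prove Theorem \ref{main} by reducing it, in both directions, to $L^r$ estimates for spherical means of one-dimensional measures. The exponent $\gamma$ and the special value $d$ already occur in the work of Chang, Dosidis, and Kim \cite[Theorem 1.2 and Lemma 2.1]{CDK} on the Nikodym maximal function for unit spheres. They estimate intersections of two, three, and four shells, with logarithmic losses. For the endpoint order we need a version of their bounds without any loss, under an averaged dimension condition. This is Proposition \ref{sph}. For $n=3$ and $r<3$ its proof adapts the three-circle counting argument of Marstrand and Kolasa--Wolff \cite{KW}.

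(2) Theorem \ref{general} is sharp for the class of all phases. It does not give the best order for each individual triple of phases. The range $r<1$ is not treated here. For the phases $|\xi|^a$ with $a\ne1$, see \cite{KMST2}.
\end{rem}

Section \ref{prelim} decomposes the operator and gives a lemma for summing the pieces. Sections \ref{kernels} and \ref{means} contain the estimates for kernels and for spherical means. The sufficiency in both theorems is proved in Section \ref{suff}, and the necessity in Section \ref{nec}.

\begin{notation}\label{notation}
We write $\|\cdot\|_p$ for the $L^p$ norm. The spaces $h^1$ and $bmo$ are the local versions of $H^1$ and $BMO$, and $h^p=L^p$ for $1<p\le\infty$. The family of dyadic cubes of side $2^{-k}$ is $\calD_k$. For a function $w\ge0$ we write $w(E)=\int_Ew$.

Fix a nonnegative radial smooth partition of unity $\{\psi_j\}_{j\ge0}$, with $\psi_0$ supported in $\{|\xi|\le2\}$ and $\psi_j=\psi(2^{-j}\cdot)$ for $j\ge1$, where $\psi$ is supported in $\{1/2\le|\xi|\le2\}$. Put $\widetilde\psi_j=\sum_{|k-j|\le1}\psi_k$ and $f_j=\widetilde\psi_j(D)f$. By interpolation between $L^2$ and $L^\infty$, the $\ell^p$ norm of $(\|f_j\|_p)_j$ is $\lesssim\|f\|_p$ for $2\le p\le\infty$.

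The surface measure of the unit sphere is $\omega$, and
\[
\Sigma_\delta(x)=\{y:\ \big||y-x|-1\big|\le\delta\},\qquad\omega_\delta=\delta^{-1}\one_{\Sigma_\delta(0)}.
\]
The Poisson kernel at height $2^{-k}$ is $P_k(x)\approx2^{kn}(1+2^k|x|)^{-n-1}$. It satisfies $P_k*P_l\approx P_{\min\{k,l\}}$, and $P_k(x)\approx P_k(y)$ for $|x-y|\lesssim2^{-k}$. If $\widehat u$ is supported in $\{|\xi|\le2^{k+1}\}$, then $|u|\lesssim P_k*|u|$ and $|u|^2\lesssim P_k*|u|^2$.
\end{notation}

\section{Preliminaries}\label{prelim}

Let $T$ be the operator with multiplier \eqref{three}.

\subsection{Duality}\label{duality}
With $\zeta=-\xi-\eta$, we have
\[
\int T(f,g)h=\frac1{(2\pi)^{2n}}\iint e^{i(\phi_1(\xi)+\phi_2(\eta)+\phi_3(-\zeta))}\sigma(\xi,\eta)\widehat f(\xi)\widehat g(\eta)\widehat h(\zeta)\,d\xi d\eta .
\]
The class $S^m_{1,0}$ is invariant under invertible linear changes of variables. Hence the assertions of both theorems are invariant under permutations of $(p,q,r')$, with $H^1$ and $h^1$ paired with $BMO$ and $bmo$. If $s=2$, the sufficiency is Theorem B. If $s>2$, we may assume
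\[
s=r>2,\qquad\text{and hence}\qquad p,q>2 .
\]
We assume this from now on, except in Subsection \ref{central}.

\subsection{Decomposition of the operator}
We use the Coifman--Meyer expansion, as in \cite[Section 2]{KMST}, but we localize all three frequencies. For a triple $\bj=(j_1,j_2,j_3)$ of nonnegative integers, write
\[
j=\max\{j_1,j_2,j_3\},\qquad j_*=\min\{j_1,j_2\},\qquad\Delta=j-\min\{j_1,j_2,j_3\}.
\]
On the support of $\psi_{j_1}(\xi)\psi_{j_2}(\eta)\psi_{j_3}(\xi+\eta)$ we have $1+|\xi|+|\eta|\approx2^j$. Cutting $\sigma$ off to this region and using Fourier inversion, we can write there
\[
\sigma(\xi,\eta)=\iint c_j(y,z)e^{i2^{-j}(y\cdot\xi+z\cdot\eta)}\,dydz,\qquad|c_j(y,z)|\le C_L2^{jm}(1+|y|+|z|)^{-L},
\]
for every $L$. Put $K^\iota_k=(e^{i\phi_\iota}\psi_k)^\vee$ for $\iota=1,2,3$. For fixed $y$ and $z$, put
\[
u_\bj=(K^1_{j_1}*f)(\cdot+2^{-j}y),\qquad v_\bj=(K^2_{j_2}*g)(\cdot+2^{-j}z),\qquad F_\bj=K^3_{j_3}*(u_\bj v_\bj).
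\]
For Schwartz functions $f$ and $g$ we then have
\begin{equation}\label{expand}
T(f,g)=\iint\sum_\bj c_j(y,z)F_\bj\,dydz .
\end{equation}
The $L^p\times L^q\to L^r$ bound therefore follows from
\begin{equation}\label{goal}
\Big\|\sum_\bj2^{jm}|F_\bj|\Big\|_r\lesssim(1+|y|+|z|)^{n+1}\|f\|_p\|g\|_q .
\end{equation}
Note that $u_\bj$ is the convolution of $K^1_{j_1}$ with a translate of $f_{j_1}$, and likewise for $v_\bj$.

\subsection{Summation of the pieces}
The next lemma is a variant of Wolff's inequality in potential theory \cite{HW}.

\begin{lem}\label{sum}
Let $2<r<\infty$ and $c>0$. Suppose that functions $\nu_\bj\ge0$ satisfy $2^{jm}|F_\bj|\lesssim P_{j_3}*\nu_\bj$ and
\begin{equation}\label{hyp}
\|P_k*\nu_\bj\|_r\lesssim2^{-2c(j-k)-2c(j-j_*)}\|f_{j_1}\|_p\|g_{j_2}\|_q,\qquad0\le k\le j_3,
\end{equation}
uniformly in $y$ and $z$. Then \eqref{goal} holds.
\end{lem}

\begin{proof}
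For $k\le j_3$ we have
\begin{equation}\label{arith}
2(j-k)+2(j-j_*)\ge(j_3-k)+\Delta .
\end{equation}
Fix the differences $j_1-j_3$ and $j_2-j_3$. This fixes $\Delta$. For the index $\bj$ with $j_3=k$, put
\[
U_k=P_k*\nu_\bj,\qquad B_k=2^{-c\Delta}\|f_{j_1}\|_p\|g_{j_2}\|_q,
\]
and let both be zero if there is no such index. Then $\|U_k\|_r\lesssim B_k$ and $\|P_l*U_k\|_r\lesssim2^{-c(k-l)}B_k$ for $l\le k$.

The values of $U_l$ at points at most $2^{-l}$ apart are comparable, so $U_l^{r-1}\lesssim P_l*(U_l^{r-1})$. By H\"older's inequality,
\begin{align*}
\int\Big(\sum_kU_k\Big)^r&\le r\sum_k\int U_k\Big(\sum_{l\le k}U_l\Big)^{r-1}
\lesssim\sum_{l\le k}2^{c(k-l)/2}\int(P_l*U_k)\,U_l^{r-1}\\
&\lesssim\sum_{l\le k}2^{-c(k-l)/2}B_kB_l^{r-1}\lesssim\sum_kB_k^r\lesssim\big(2^{-c\Delta}\|f\|_p\|g\|_q\big)^r .
\end{align*}
Finally, $2^{-c\Delta}$ is summable over the two differences.
\end{proof}

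\section{Estimates for kernels}\label{kernels}

We first record known bounds for $K_j=(e^{i\phi}\psi_j)^\vee$, $j\ge0$.

\begin{lem}\label{ker}
\textup{(1)} For every phase $\phi$ we have $\|K_j\|_1\lesssim2^{j(n-1)/2}$. There is an $R$ such that $|K_j(x)|\lesssim|x|^{-n-1}$ for $|x|\ge R$, uniformly in $j$.

\textup{(2)} If $\phi=\pm|\cdot|$, then
\[
|K_j(x)|\lesssim2^{j(n+1)/2}\big(1+2^j\big||x|-1\big|\big)^{-n-1}\lesssim2^{j(n-1)/2}(P_j*\omega)(x).
\]
For $j\ge1$, the function $\psi$ may be replaced here by any function in $C_0^\infty(\R^n\setminus\{0\})$.
\end{lem}

The first inequality in (2) is \cite[Lemmas 3.1 and 3.3]{KMST}, and the second follows from the lower bound for $P_j$. For $j\ge1$, the $L^1$ bound in (1) is from \cite{SSS}, and the decay follows by integration by parts. For $j=0$, the proof of \cite[Lemma 3.3]{KMST} works for every phase.

For $2\le p\le\infty$, $2\le r\le\infty$, and $w\ge0$, define
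\begin{gather*}
[u]_{p,k}=2^{k(1/2-1/p)}\big\|(\|u\|_{L^2(Q)})_{Q\in\calD_k}\big\|_{\ell^p},\qquad\|u\|_{X_p}=\sup_{k\ge0}\,[u]_{p,k},\\
\|w\|_{Y_r}=\sup_{k\ge0}2^{k(1-1/r)}\big\|(w(Q))_{Q\in\calD_k}\big\|_{\ell^r}.
\end{gather*}
Thus $\|w\|_{Y_\infty}\le1$ says that $w$ has dimension at least one in the sense of Frostman. Translations change these norms by at most a bounded factor. H\"older's inequality gives
\begin{equation}\label{holder}
\big\||uv|\big\|_{Y_r}\le\|u\|_{X_p}\|v\|_{X_q}.
\end{equation}

\begin{lem}\label{Xp}
If $\phi=|\cdot|$ and $2\le p\le\infty$, then $\|K_j*f\|_{X_p}\lesssim\|f\|_p$ uniformly in $j$.
\end{lem}

\begin{proof}
Fix $k$ and put $\rho=2^{-k}$. By interpolation of the spaces $\ell^p(L^2)$, it is enough to treat $p=2$ and $p=\infty$. The case $p=2$ is Plancherel's theorem.

Let $\|f\|_\infty\le1$, let $Q\in\calD_k$ have center $x_0$, and put $\Sigma=\Sigma_{2\sqrt n\rho}(x_0)$. Since $|\Sigma|\lesssim\rho$, we have $\|K_j*(f\one_\Sigma)\|_2\lesssim\rho^{1/2}$. On $Q$, Lemma \ref{ker} gives
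\[
|K_j*(f\one_{\Sigma^c})|\le\int_{||y|-1|\ge\rho}|K_j(y)|\,dy\lesssim2^{j(n-1)/2}(1+2^j\rho)^{-n}\le\rho^{-(n-1)/2}.
\]
Hence $\|K_j*f\|_{L^2(Q)}\lesssim\rho^{1/2}$.
\end{proof}

\section{Estimates for spherical means}\label{means}

\begin{prop}\label{sph}
Let $2<r<\infty$ and $\gamma\ge\gamma(r)$, with $\gamma>\gamma(r)$ if $r=d$. Then
\[
\|\omega_\delta*w\|_r\lesssim\delta^{-\gamma}\|w\|_{Y_r}
\]
for all functions $w\ge0$ and all $0<\delta\le1$.
\end{prop}

We shall deduce this from an estimate on a single shell.

\begin{lem}\label{pin}
Let $\alpha>0$ and $1/2<\beta<1$. There is a number $\kappa$, with
\[
\kappa=(d-2)/2\quad\text{if }\alpha\ge d-2,\qquad\kappa>\alpha/2\quad\text{if }\alpha<d-2,
\]
for which the following holds. Let $0<\rho\le1/4$, $0<\delta\le1$, and $\tau=\delta/\rho^2$. Let $\mu$ be a positive measure on $\{\rho/2\le|z|\le\rho\}$ such that $\mu(B(z,t\rho))\le t^\beta$ for all $z$ and all $t>0$. Then
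\[
\int_{\Sigma_\delta(0)}\mu(\Sigma_\delta(y))^{1+\alpha}\,dy\lesssim\frac{\delta^2}\rho\min\{1,\tau\}^\kappa .
\]
\end{lem}

\begin{proof}
The left side equals
\[
\int\int_{\Sigma_\delta(0)\cap\Sigma_\delta(x)}\mu(\Sigma_\delta(y))^\alpha\,dy\,d\mu(x).
\]
The total mass of $\mu$ is $O(1)$, and $|\Sigma_\delta(0)\cap\Sigma_\delta(x)|\lesssim\delta^2/\rho$. We may therefore assume that $\tau$ is as small as we please.

\emph{Step 1: reduction to a sphere of dimension $n-2$.}
Fix $x$ in the support of $\mu$. Let $S_x$ be the unit sphere of $x^\perp$, let $z^\perp$ be the projection of $z$ onto $x^\perp$, and put $R_x=(1-|x|^2/4)^{1/2}$. Write $y\in\Sigma_\delta(0)\cap\Sigma_\delta(x)$ as $y=y_1x/|x|+Re$, with $R\ge0$ and $e\in S_x$. Then
\[
y_1=|x|/2+O(\delta/\rho),\qquad R=R_x+O(\delta).
\]
If $z\in\Sigma_\delta(y)$ and $|z|\le\rho$, then $|z|^2-2z\cdot y=O(\delta)$. It follows that $e$ belongs to
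\[
E_{x,z}=\{e\in S_x:\ |a-b\cdot e|\le C\delta\},\qquad a=z\cdot(z-x),\quad b=2R_xz^\perp .
\]
Put $\Psi_x(e)=\mu\{z:\ e\in E_{x,z}\}$. Integrating in $y_1$ and $R$, we see that it suffices to prove
\begin{equation}\label{psi}
\int\int_{S_x}\Psi_x(e)^\alpha\,de\,d\mu(x)\lesssim\tau^\kappa .
\end{equation}

Write $t=|z-x|/\rho$. The hypothesis on $\mu$ gives $\int t^{-\theta}d\mu(z)\lesssim1$ for $0\le\theta<\beta$. Also
\begin{equation}\label{ab}
a^2+|b|^2\ge a^2+|x|^2|z^\perp|^2=|z|^2|z-x|^2\ge\rho^4t^2/4 .
\end{equation}
So if $t/\tau$ is large and $E_{x,z}\ne\emptyset$, then $|b|\gtrsim\rho^2t$. A slab of width $h\le1$ meets $S^{n-2}$ in a set of measure $O(h^{(d-2)/2})$. Therefore
\begin{equation}\label{band}
|E_{x,z}|\lesssim\min\{1,\tau/t\}^{(d-2)/2}.
\end{equation}
With $\alpha_1=\max\{\alpha,1\}$, Minkowski's inequality now gives
\[
\|\Psi_x\|_{L^\alpha(S_x)}\lesssim\int|E_{x,z}|^{1/\alpha_1}d\mu(z)\lesssim\tau^\theta
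\qquad\text{if }0\le\theta<\beta\text{ and }\theta\le\frac{d-2}{2\alpha_1}.
\]
If $\alpha\ge d-2$, we take $\theta=(d-2)/(2\alpha)\le1/2$. If $d=4$ and $\alpha<2$, we can take $\theta>1/2$. In both cases \eqref{psi} holds with $\kappa=\alpha\theta$.

\emph{Step 2: the remaining case $n=3$, $\alpha<1$.}
Here we must improve the bound $\tau^{\alpha/2}$ by some positive power of $\tau$. Let $N$ be the integer part of $\tau^{-1/100}$, which is large. Call $z$ \emph{tangent} to $x$ if
\[
t>1/N\qquad\text{and}\qquad\big||a|-|b|\big|\le N^2\delta .
\]
Split $\Psi_x=\Psi_x'+\Psi_x''$, where $\Psi_x''$ is the contribution of the tangent points.

By \eqref{band}, the points with $t\le1/N$ contribute $O(\tau^{1/2}N^{1/2-\beta})$ to the integral of $\Psi_x'$. Let $z$ be any other non-tangent point with $E_{x,z}\neq\emptyset$. Then $|b|-|a|>N^2\delta$. On $E_{x,z}$, the sine of the angle between $b$ and $e$ is thus $\gtrsim N(\delta/|b|)^{1/2}$, and so $|E_{x,z}|\lesssim N^{-1}(\tau/t)^{1/2}$. H\"older's inequality gives
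\begin{equation}\label{nontan}
\int_{S_x}(\Psi_x')^\alpha\lesssim\tau^{\alpha/2}N^{-\alpha(\beta-1/2)}.
\end{equation}

If $z$ is tangent to $x$, then $|a|\approx|b|\gtrsim\rho^2/N$ by \eqref{ab}. Put $e(x,z)=(\operatorname{sgn}a)\,b/|b|$. The set $E_{x,z}$ lies within $O((N^3\tau)^{1/2})$ of $e(x,z)$, and this distance is much smaller than $1/N$. Divide the circle $S_x$ into $N$ equal arcs $I$, and put
\[
m_I=\int_{\{z\text{ tangent to }x,\ E_{x,z}\cap I\ne\emptyset\}}t^{-1/2}\,d\mu(z)\lesssim1 .
\]
By \eqref{band} and H\"older's inequality, $\int_I(\Psi_x'')^\alpha\lesssim\tau^{\alpha/2}N^{\alpha-1}m_I^\alpha$.

Choose $I_1,I_2,I_3$ in turn, each maximizing $m_I$ among the arcs that are neither equal nor adjacent to an arc already chosen. All but at most six arcs satisfy
\[
m_I^3\le m_{I_1}m_{I_2}m_{I_3}\le N^{3/2}\mu^{\otimes3}(\calT_x).
\]
Here $\calT_x$ is the set of triples $(z_1,z_2,z_3)$ of points tangent to $x$ for which the vectors $e(x,z_\iota)$ are pairwise at least $1/N$ apart. Hence
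\begin{equation}\label{tan}
\int_{S_x}(\Psi_x'')^\alpha\lesssim\tau^{\alpha/2}\Big\{N^{\alpha-1}+\big(N^{9/2}\mu^{\otimes3}(\calT_x)\big)^{\alpha/3}\Big\}.
\end{equation}
In Step 3 we show that, for fixed $z_1,z_2,z_3$, the set $\Omega=\{x:(z_1,z_2,z_3)\in\calT_x\}$ satisfies
\begin{equation}\label{threecircle}
\mu(\Omega)\lesssim N^{26}\tau^{1/2}.
\end{equation}
By Fubini's theorem, this gives $\int N^{9/2}\mu^{\otimes3}(\calT_x)\,d\mu(x)\lesssim N^{31}\tau^{1/2}\le\tau^{1/10}$. Together with \eqref{nontan}, \eqref{tan}, and H\"older's inequality in $x$, it proves \eqref{psi} for some $\kappa>\alpha/2$.

\emph{Step 3: proof of \eqref{threecircle}.}
Consider the polynomial
\[
H(x,z)=|x|^2|z|^2|x-z|^2-4|x\times z|^2=|x|^2(a^2-|b|^2).
\]
Its vanishing expresses that $0$, $x$, and $z$ lie on a circle of radius one. Put $\lambda=4|z|^2\,x\cdot(x-z)$. Direct computation gives the identities
\begin{gather*}
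x\cdot\nabla_xH=2H+\lambda|x|^2/2,\qquad(\nabla_xH)^\perp=(4x\cdot z-|x|^2|z|^2)\,b/R_x,\\
(4x\cdot z-|x|^2|z|^2)\,a=-H-R_x^2\lambda,\\
(x\cdot(x-z))^2=|x|^2|x-z|^2(1-|z|^2/4)+H/4 .
\end{gather*}
Suppose $z$ is tangent to $x$. Since $|a|\le2\rho^2$, we have
\[
|H|\lesssim N^2\tau\rho^6,\qquad|x\times z|\lesssim\rho^3,\qquad b=a\,e(x,z)+O(N^2\delta).
\]
The last identity above shows that $\rho^4/N\lesssim|\lambda|\lesssim\rho^4$. The other three show that the components of $\nabla_xH$ parallel and perpendicular to $x$ are, respectively,
\[
\lambda|x|/2+O(N^2\tau\rho^5)\qquad\text{and}\qquad-\lambda R_x\,e(x,z)+O(N^2\tau\rho^4).
\]
For unit vectors $e_1,e_2,e_3$ in a plane, the determinant with rows $(1,e_\iota)$ has absolute value $\frac12|e_1-e_2||e_2-e_3||e_3-e_1|$. Since $N^8\tau$ is small, we obtain
\begin{equation}\label{det}
\big|\det\big(\nabla_xH(x,z_\iota)\big)_{\iota=1,2,3}\big|\gtrsim\rho^{13}N^{-6},\qquad x\in\Omega .
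\end{equation}

We may assume $\Omega\neq\emptyset$. Let $L$ be the linear map that acts as multiplication by $\rho$ on $\R z_1$ and by $\rho^2$ on $z_1^\perp$. Since $|x\times z_\iota|\lesssim\rho^3$ for $x\in\Omega$, the set $L^{-1}\Omega$ and the points $L^{-1}z_\iota$ lie in a ball of radius $O(1)$ about the origin. Hence
\[
\mathbf H(u)=\rho^{-6}\big(H(Lu,z_\iota)\big)_{\iota=1,2,3}
\]
is a polynomial map of degree at most four with bounded coefficients. On $L^{-1}\Omega$ we have $|\mathbf H|\lesssim N^2\tau$. By \eqref{det} and $\det L=\rho^5$, we also have $|\det D\mathbf H|\gtrsim N^{-6}$ there. Taylor's formula gives, for $u,u'\in L^{-1}\Omega$,
\[
N^{-6}|u-u'|\lesssim N^2\tau+|u-u'|^2 .
\]
So if $|u-u'|$ is at most a small multiple of $N^{-6}$, then $|u-u'|\lesssim N^8\tau$. It follows that $\Omega$ is covered by $O(N^{18})$ balls of radius $O(N^8\tau\rho)$. Thus $\mu(\Omega)\lesssim N^{18}(N^8\tau)^\beta$, which implies \eqref{threecircle}.
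\end{proof}

\begin{proof}[Proof of Proposition \ref{sph}]
Let $\|w\|_{Y_r}=1$. After splitting $w$ into a bounded number of pieces, we may assume that the distance between any two points of its support is either at most $1/4$ or greater than $4$.

Put $F=\omega_\delta*w$. For dyadic $\rho\le1/4$, let $w_{x,\rho}$ be the restriction of $w$ to $\{z:\rho/2<|z-x|\le\rho\}$. If $x$ is in the support of $w$, then $F=\sum_\rho\omega_\delta*w_{x,\rho}$ on $\Sigma_\delta(x)$. Since
\[
\int F^r=\iint F(y)^{r-1}\omega_\delta(y-x)w(x)\,dydx,
\]
Minkowski's inequality gives
\begin{equation}\label{mink}
\|F\|_r^r\le\Big(\sum_\rho I_\rho^{1/(r-1)}\Big)^{r-1},\qquad
I_\rho=\delta^{-r}\int\int_{\Sigma_\delta(x)}w_{x,\rho}(\Sigma_\delta(y))^{r-1}dy\,w(x)\,dx .
\end{equation}

Choose $\beta$ with $1/2<\beta<1-1/r$. For $\rho=2^{-k}$ and $Q\in\calD_k$, put
\[
B_Q=\sup_{l\ge0}2^{l\beta}\max\{w(Q'):\ Q'\in\calD_{k+l},\ Q'\subset3Q\}.
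\]
Then $w(Q)\le B_Q$, and
\[
\sum_{Q\in\calD_k}B_Q^r\lesssim\sum_{l\ge0}2^{l\beta r}2^{-(k+l)(r-1)}\lesssim\rho^{r-1}.
\]
For $x\in Q$, a translate of $w_{x,\rho}/(CB_Q)$ satisfies the hypothesis of Lemma \ref{pin}. That lemma, with $\alpha=r-2$, yields
\[
I_\rho\lesssim\delta^{2-r}\rho^{-1}\min\{1,\delta/\rho^2\}^\kappa\sum_QB_Q^r\lesssim(\rho/\delta)^{r-2}\min\{1,\delta/\rho^2\}^\kappa .
\]

If $r<d$, then $2\kappa>r-2$. The last bound then decreases geometrically on both sides of $\rho=\delta^{1/2}$, and \eqref{mink} gives $\|F\|_r^r\lesssim\delta^{1-r/2}$.

If $r>d$, then $2\kappa=d-2<r-2$. The bound increases geometrically in $\rho$, and $\|F\|_r^r\lesssim\delta^{(d+2)/2-r}$.

If $r=d$, we obtain $\delta^{1-r/2}$ times a power of $\log(2/\delta)$.
\end{proof}

\section{Proof of the sufficiency}\label{suff}

We write $m=-(n-1)/2-\gamma$. In Subsections \ref{finite} and \ref{infinite} all three phases are $|\cdot|$.

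\subsection{Theorem \ref{main} for $2<r<\infty$}\label{finite}
Let $\gamma$ be as in Proposition \ref{sph}. Since $P_k*\omega\lesssim P_k*\omega_{2^{-k}}$, that proposition and \eqref{holder} give
\begin{equation}\label{basic}
\big\|P_k*\omega*|uv|\big\|_r\lesssim2^{k\gamma}\|u\|_{X_p}\|v\|_{X_q}.
\end{equation}
We need a further gain when one factor has low frequency.

\begin{lem}\label{gain}
If $0\le l\le k$ and $\widehat u$ or $\widehat v$ is supported in $\{|\xi|\le2^{l+1}\}$, then \eqref{basic} holds with the additional factor $2^{-\gamma(k-l)/3}$ on the right.
\end{lem}

\begin{proof}
Suppose that $W$ is constant on each $Q\in\calD_l$, and that a set $E$ satisfies $|E\cap Q|\le\theta|Q|$ for these cubes, where $\theta\le1$. We claim that
\begin{equation}\label{step}
[W\one_E]_{q,h}\le\theta^{1/4}[W]_{q,\min\{h,l\}},\qquad h\ge0,\quad2\le q\le\infty .
\end{equation}
This is clear for $h\le l$. Let $h>l$, and let $Q'$ run over the cubes of $\calD_h$ inside $Q\in\calD_l$. Since $n\ge2$,
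\[
2^h\frac{|E\cap Q'|}{|Q|}\le2^h\min\{\theta,2^{-2(h-l)}\}\le2^l\theta^{1/2},\qquad\sum_{Q'}\frac{|E\cap Q'|}{|Q|}\le\theta .
\]
These inequalities give \eqref{step} on $Q$ for $q=\infty$ and $q=2$, and H\"older's inequality gives the other cases.

By symmetry, assume that $v$ is the low-frequency factor. On each $Q\in\calD_l$ define
\[
\tilde u=|Q|^{-1/2}\|u\|_{L^2(Q)},\qquad\tilde v=\sup_Q|v| .
\]
Taking $E=\R^n$ in \eqref{step} gives $\|\tilde u\|_{X_p}\le\|u\|_{X_p}$. Since $\tilde v\lesssim P_l*|v|$, we also have $\|\tilde v\|_{X_q}\lesssim\|v\|_{X_q}$.

For $A\ge1$ put $E=\{|u|>A\tilde u\}$. Then $|E\cap Q|\le A^{-2}|Q|$, and
\[
|uv|\le A\,\tilde u\tilde v+|u|\,\tilde v\one_E .
\]
For the first term we use $\tilde u\tilde v\lesssim P_l*(\tilde u\tilde v)$, and apply \eqref{basic} with $l$ in place of $k$. For the second we use \eqref{basic} and \eqref{step}. The result is
\[
\big\|P_k*\omega*|uv|\big\|_r\lesssim\big(A2^{l\gamma}+A^{-1/2}2^{k\gamma}\big)\|u\|_{X_p}\|v\|_{X_q}.
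\]
Now take $A=2^{2\gamma(k-l)/3}$.
\end{proof}

Put $\nu_\bj=2^{-j\gamma}\,\omega*|u_\bj v_\bj|$. By Lemma \ref{ker}, $2^{jm}|F_\bj|\lesssim P_{j_3}*\nu_\bj$. For $k\le j_3$, the estimate \eqref{basic} and Lemmas \ref{Xp} and \ref{gain} give
\[
\|P_k*\nu_\bj\|_r\lesssim2^{-\gamma(j-k)}2^{-\gamma(k-j_*)_+/3}\|f_{j_1}\|_p\|g_{j_2}\|_q .
\]
Since $(j-k)+(k-j_*)_+\ge j-j_*$, this implies \eqref{hyp} with $c=\gamma/6$. Lemma \ref{sum} now gives \eqref{goal}.

\subsection{Theorem \ref{main} for $r=\infty$}\label{infinite}
Here $p=q=\infty$, and we may take $\gamma=1$. We have $P_k*\omega\lesssim2^kP_0$ and $|u_\bj|^2\lesssim P_{j_1}*|u_\bj|^2$. Hence
\[
P_{j_3}*\omega*|u_\bj|^2\lesssim2^{\min\{j_1,j_3\}}(1+|y|)^{n+1}\,P_0*|K_{j_1}*f|^2,
\]
and similarly for $v_\bj$. Lemma \ref{ker} and the Cauchy--Schwarz inequality give
\[
2^{jm}|F_\bj|\lesssim2^{-\Delta/2}(1+|y|+|z|)^{n+1}\big(P_0*|K_{j_1}*f|^2\big)^{1/2}\big(P_0*|K_{j_2}*g|^2\big)^{1/2}.
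\]
Fix the differences $j_1-j_3$ and $j_2-j_3$, and use the Cauchy--Schwarz inequality in $j_3$. Then \eqref{goal} follows from
\[
\sum_k\|K_k*f\|_{L^2(Q)}^2\lesssim\|f\|_\infty^2,\qquad Q\in\calD_0 .
\]
For the part of $f$ within distance $2$ of $Q$, this bound is a consequence of Plancherel's theorem. For the rest, it follows from $\int_{|x|>2}|K_k|\lesssim2^{-k}$.

\subsection{Theorem \ref{general}}
Now the phases are arbitrary and $\gamma=n(1/2-1/r)$. Write $\|f\|_{t,p}$ for the $\ell^p$ norm of $(\|f\|_{L^t(Q)})_{Q\in\calD_0}$. For $t\ge2$, Lemma \ref{ker} (1) and Plancherel's theorem show that convolution with $K^\iota_k$ has norm $O(2^{k(n-1)(1/2-1/t)})$ on $L^t$. Combining this with the decay of the kernel, we get
\[
\|K^\iota_k*f\|_{t,p}\lesssim2^{k(n-1)(1/2-1/t)}\|f\|_{t,p}.
\]

Put $\theta=\frac12(\frac12-\frac1r)>0$, $1/p_0=1/p+\theta$, and $1/q_0=1/q+\theta$. Then $1/p_0+1/q_0=1/2$. Moreover $\|\cdot\|_{p_0,p}\le\|\cdot\|_p$ and $\|\cdot\|_{q_0,q}\le\|\cdot\|_q$. Hence
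\begin{align*}
\|F_\bj\|_{2,r}\lesssim\|u_\bj\|_{p_0,p}\|v_\bj\|_{q_0,q}
&\lesssim2^{(n-1)(j_1/q_0+j_2/p_0)}\|f_{j_1}\|_p\|g_{j_2}\|_q\\
&\le2^{j(n-1)/2-\theta(j-j_*)}\|f_{j_1}\|_p\|g_{j_2}\|_q .
\end{align*}
Young's inequality on unit cubes and the decay of $P_k$ give $\|P_k*F\|_r\lesssim2^{k\gamma}\|F\|_{2,r}$. Thus $\nu_\bj=2^{jm}|F_\bj|$ satisfies \eqref{hyp} with $c=\theta/2$. Also $\nu_\bj\lesssim P_{j_3}*\nu_\bj$, by the frequency support of $F_\bj$. For $r<\infty$, Lemma \ref{sum} finishes the proof.

Let $r=\infty$ and $\|f\|_\infty=\|g\|_\infty=1$, and put $G_k=\psi_k(D)T(f,g)$. This is the part of \eqref{expand} with $j_3=k$. By \eqref{hyp} and \eqref{arith},
\[
\big\|P_l*|G_k|\big\|_\infty\lesssim2^{-c(k-l)},\qquad0\le l\le k .
\]
In particular $\|G_k\|_\infty\lesssim1$ and $\|\nabla G_k\|_\infty\lesssim2^k$. On any cube of side $\approx2^{-l}$, the mean of $\sum_{k\ge l}|G_k|$ is therefore $O(1)$, and so is the oscillation of $\sum_{k<l}G_k$. This holds for every $l\ge0$, so $\|T(f,g)\|_{bmo}\lesssim1$.

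\section{Necessity of the conditions on $m$}\label{nec}

Throughout this section $\phi_1=\phi_2=|\cdot|$. We assume that $T$ is bounded from $L^p\times L^q$ to $L^r$ (to $BMO$ if $r=\infty$) for every $\sigma\in S^m_{1,0}$. By the uniform boundedness principle, the norms are bounded when $\sigma$ ranges over a bounded subset of $S^m_{1,0}$. We write $\delta=2^{-k}$ with $k\ge1$.

\subsection{The case $s=2$}\label{central}
We recall the known argument. Take
\[
\phi_3=|\cdot|,\qquad\sigma=\delta^{-m}\widetilde\psi_k(\xi)\widetilde\psi_k(\eta),\qquad f=g=h=(e^{-i|\xi|}\psi_k)^\vee,
\]
with $k\ge2$. Then $\int T(f,g)h\approx\delta^{-m-2n}$. On the other hand, Lemma \ref{ker} gives $\|f\|_p\|g\|_q\|h\|_{r'}\lesssim\delta^{1-3(n+1)/2}$. Hence $m\le-(n-1)/2$.

\subsection{Waves that concentrate on a curve}
From now on $r>2$. Random sums of bump functions are used for lower bounds in \cite[Section 5]{KMST}. We use random sums of focusing waves, with foci on a curve and directions nearly tangent to it. This choice of directions keeps the input bounded.

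\begin{lem}\label{curve}
Let $w$ be the arclength measure on a circle in $\R^n$. Let $\{\chi_\delta\}$ be a bounded family of smooth functions supported in $\{1/2\le|\zeta|\le2\}$. If $r<\infty$, then
\[
\|e^{i\phi_3(D)}\chi_\delta(\delta D)w\|_r\lesssim\delta^m .
\]
If $r=\infty$, the same holds with $\delta^{m-\varepsilon}$ for every $\varepsilon>0$.
\end{lem}

\begin{proof}
By the triangle inequality, we may replace the circle by an arc $\Gamma(t)$ of length at most $1/20$, parametrized by arclength, with $|\Gamma'(t)-v|\le1/10$ for a fixed unit vector $v$.

Choose an even function $\vartheta\in C_0^\infty$ with $\vartheta\ge0$, which is positive on $B(\pm100v,3)$ and supported in the union of the balls $B(\pm100v,4)$. Then $\vartheta*\vartheta>0$ on $\{|\zeta|\le2\}$. For $0\le t_0<1$, let $x_\nu=\Gamma(\delta(\nu+t_0))$, where $\nu$ runs over the integers for which this is defined. Put
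\[
G_\nu(x)=\delta^{(n+1)/2}\big(e^{-i|\xi|}\vartheta(\delta\xi)\big)^\vee(x-x_\nu).
\]
We claim that
\begin{equation}\label{square}
\sum_\nu|G_\nu(x)|^2\lesssim(1+|x|)^{-2n-2}.
\end{equation}
Suppose first that every $x-x_\nu$ is at distance at least $1/4$ from both $v$ and $-v$. Integration by parts gives $|G_\nu(x)|\lesssim\delta(1+|x|)^{-n-1}$, and there are $O(1/\delta)$ indices. Otherwise $x-\Gamma(t)$ stays within $1/3$ of $v$, or of $-v$, for all $t$. Then $|x|\lesssim1$, and $t\mapsto|x-\Gamma(t)|$ is monotone with derivative at least $1/2$ in absolute value. Lemma \ref{ker} (2) bounds the sum by a constant times
\[
\sum_\nu\big(1+\delta^{-1}\big||x-x_\nu|-1\big|\big)^{-2}\lesssim1 .
\]
This proves \eqref{square}.

Take $\widetilde\vartheta\in C_0^\infty(\R^n\setminus\{0\})$ equal to $1$ on the support of $\vartheta$, and put
\[
\sigma(\xi,\eta)=\delta^{-m}\,\widetilde\vartheta(\delta\xi)\widetilde\vartheta(\delta\eta)\,\frac{\chi_\delta}{\vartheta*\vartheta}\big(\delta(\xi+\eta)\big).
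\]
These symbols form a bounded subset of $S^m_{1,0}$. Integrating first with $\xi+\eta$ fixed, we find
\[
T(G_\nu,G_\nu)(x)=(2\pi)^{-n}\delta^{1-m}\big(e^{i\phi_3(\zeta)}\chi_\delta(\delta\zeta)\big)^\vee(x-x_\nu).
\]
Let $f=\sum_\nu\epsilon_\nu G_\nu$, with independent random signs $\epsilon_\nu$. Then $\E\,T(f,f)=\sum_\nu T(G_\nu,G_\nu)$, and therefore
\begin{equation}\label{average}
\int_0^1\E\,T(f,f)\,dt_0=(2\pi)^{-n}\delta^{-m}e^{i\phi_3(D)}\chi_\delta(\delta D)w .
\end{equation}
By \eqref{square} and Khintchine's inequality, $\E\|f\|_{p_1}^{p_1}\lesssim1$ for $2\le p_1<\infty$. This proves the lemma when $p,q<\infty$.

Suppose that exactly one exponent is infinite, say $p=\infty$. We use the classical Riesz product of Salem and Zygmund, and replace the first argument by the Schwartz function
\[
f^*=\Imag\prod_\nu(1+i\epsilon_\nu\Real G_\nu)+i\Imag\prod_\nu(1+i\epsilon_\nu\Imag G_\nu).
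\]
Then $\|f^*\|_\infty\lesssim1$ by \eqref{square}. Since $\E(\epsilon_\nu f^*)=G_\nu$, we have $\E\,T(f^*,f)=\E\,T(f,f)$, and the lemma follows again.

Finally let $p=q=r=\infty$. Bernstein's inequality gives $\|f\|_\infty\lesssim\delta^{-n/p_1}\|f\|_{p_1}$, with $p_1$ as large as we like. The function in \eqref{average} has frequencies in $\{|\zeta|\approx1/\delta\}$, so its $L^\infty$ norm is bounded by a constant times its $BMO$ norm.
\end{proof}

\subsection{Theorem \ref{main}}
Let $\phi_3=|\cdot|$ and $m=-(n-1)/2-\gamma$. Suppose that the condition of the theorem fails. Since $\gamma(r)>0$, we may decrease $m$ so that $\gamma>0$ and the condition still fails.

For $|\zeta|\ge1$ we have $\widehat\omega(\zeta)=e^{i|\zeta|}\varrho(\zeta)+e^{-i|\zeta|}\overline{\varrho(\zeta)}$, where $\varrho$ is a radial symbol of order $-(n-1)/2$. Since $w$ is real, Lemma \ref{curve} gives
\[
\|\psi_k(D)(\omega*w)\|_r=2\big\|\Real\big(e^{i|D|}\varrho(D)\psi_k(D)w\big)\big\|_r\lesssim2^{k\gamma},\qquad k\ge1 .
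\]
If $r=\infty$, we replace $\gamma$ here and below by a slightly larger number, still less than $1$.

Take $\Phi\in C_0^\infty$ with $\Phi\ge\one_{B(0,2)}$, and put $\Phi_\delta=\delta^{-n}\Phi(\cdot/\delta)$. Then $\omega_\delta\lesssim\Phi_\delta*\omega$. For $L>\gamma$ we obtain
\begin{equation}\label{positive}
\|\omega_\delta*w\|_r\lesssim\sum_{l\ge0}\min\{1,(2^l\delta)^{-L}\}2^{l\gamma}\lesssim\delta^{-\gamma}.
\end{equation}

We test \eqref{positive} on the circle of radius $R$ about the origin in $\R^2\times\{0\}$. We take $R=1$ for $n=2,3$, and $R=1/2$ for $n\ge4$. The last choice is a configuration of Lenz type, as in \cite{CDK}.

If $n=2$, then $\omega_\delta*w\gtrsim\delta^{-1}$ on $B(0,\delta)$. So $\gamma\ge1-2/r=\gamma(r)$, a contradiction.

Let $n\ge3$, and write $y=(y',y'')\in\R^2\times\R^{n-2}$. For dyadic $t\in[4\delta,1/4]$, consider the disjoint sets
\[
\Omega_t=\big\{y:\ t/2<|y'|\le t,\ \big|(R-|y'|)^2+|y''|^2-1\big|\le\delta/2\big\}.
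\]
On $\Omega_t$ we have $|y''|\approx t^{1/2}$ if $n=3$, and $|y''|\approx1$ if $n\ge4$. In both cases $|\Omega_t|\approx\delta t^{d/2}$. If a point $x$ of the circle makes the angle $\varphi$ with $y'$, then
\[
|y-x|^2=(R-|y'|)^2+|y''|^2+2R|y'|(1-\cos\varphi).
\]
Thus for $y\in\Omega_t$ the shell $\Sigma_\delta(y)$ contains an arc of length $\gtrsim(\delta/t)^{1/2}$. Hence $\omega_\delta*w\gtrsim(\delta t)^{-1/2}$ on $\Omega_t$.

For $r=\infty$, the choice $t=4\delta$ gives $\gamma\ge1$. For $r<\infty$ we get
\[
\|\omega_\delta*w\|_r^r\gtrsim\delta^{1-r/2}\sum_tt^{(d-r)/2}\approx
\begin{cases}
\delta^{-r\gamma(r)}&\text{if }r\ne d,\\
\delta^{-r\gamma(r)}\log(1/\delta)&\text{if }r=d .
\end{cases}
\]
Comparison with \eqref{positive} shows that $\gamma\ge\gamma(r)$, with strict inequality if $r=d$. This contradiction completes the proof of Theorem \ref{main}.

\subsection{Theorem \ref{general}}
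Write $\zeta=(\zeta',\zeta'')\in\R^2\times\R^{n-2}$. Choose a phase $\phi_3$ that equals $|\zeta'|$ on the cone $\{|\zeta''|\le|\zeta'|\}$. Choose a nonzero smooth function $\chi\ge0$ supported in the part of this cone where $1/2\le|\zeta|\le2$. Let $w$ be the arclength measure on the unit circle of $\R^2\times\{0\}$. Then, with a constant $c>0$,
\[
\widehat w(\zeta)=2\pi J_0(|\zeta'|)=c\,|\zeta'|^{-1/2}\cos(|\zeta'|-\pi/4)+O(|\zeta'|^{-3/2}).
\]
For small $\delta$, the function $U=e^{i\phi_3(D)}\chi(\delta D)w$ therefore satisfies
\[
\Real\big(e^{-i\pi/4}U(0)\big)=\frac{c}{(2\pi)^n}\int\chi(\delta\zeta)\frac{\cos^2(|\zeta'|-\pi/4)}{|\zeta'|^{1/2}}\,d\zeta+O(\delta^{3/2-n})\gtrsim\delta^{1/2-n}.
\]
By Bernstein's inequality, $\|U\|_r\gtrsim\delta^{1/2-n+n/r}$. Lemma \ref{curve} now gives
\[
m\le\frac12-n+\frac nr=-\frac{n-1}2-n\Big(\frac12-\frac1r\Big).
\]
This completes the proof of Theorem \ref{general}.

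\end{document}
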